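# Fermionic eigenfunction equations and Grassmann extensions of the lattice equations Q3(δ) and Q4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the eigenfunction construction of the Q3(δ) equation to anticommuting variables. A lattice super-KdV equation is introduced, and a supertrace of its eigenfunctions is shown to obey a closed quad-system that extends Q3(δ) by one odd field. The system is three-dimensionally consistent, and every regular solution comes from eigenfunctions. The H3(δ) equation is extended by a limit. We then construct, from an elliptic $3\times3$ Lax supermatrix, an explicit three-dimensionally consistent extension of Adler's equation Q4. In the Q3(δ) and Q4 systems the odd field acts back on the even one.

## 1 Introduction

The Adler–Bobenko–Suris (ABS) list [1] classifies, under some further assumptions, the scalar quad-equations that are consistent around a cube. It is headed by Adler's elliptic equation Q4 [2, 3], followed by Q3(δ). Soliton solutions of Q3(δ) were found in [4, 5] as four-term sums. C. Zhang, H. Zhang and D.-J. Zhang [6] explained this structure. They showed that a bilinear combination of lattice KdV eigenfunctions at two spectral values solves Q3(δ), with δ proportional to the determinant of the coefficient matrix. Their method has since produced elliptic soliton solutions [7]. Sun, Zhang and Nijhoff [8] recast it in terms of the trace of a gauge matrix and obtained a Boussinesq analogue of Q3(δ). These works concern commuting fields and do not reach Q4.

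Integrable lattice equations with anticommuting fields have developed separately. Xue, Levi and Liu [9] discretized the supersymmetric KdV equation. There are also Grassmann extensions of the lattice potential modified KdV [10], nonlinear Schrödinger [11], potential KdV [12] and Boussinesq [13] equations. We know of no such extension of Q3(δ) or Q4.

The aim of this paper is to supply both. We prove three results.

1. A lattice super-KdV equation has an eigenfunction equation, super-Q3(δ), whose regular solutions are exactly the regular supertraces of eigenfunctions (Theorem 3.3). With the odd variables set to zero, this gives the Q3(δ) formula of [6] and its converse.
2. Super-Q3(δ) is 3D-consistent (Theorem 3.4).
3. Q4 has an explicit rational extension by one odd field that is 3D-consistent and equivalent to an elliptic zero-curvature equation (Theorem 4.2).

Several ingredients are borrowed. The gauge matrix is the one used in [8] for commuting fields. Our auxiliary even field plays the part of the function in [4, 5] whose product along an edge is the biquadratic of Q3. Transporting kernels of Lax matrices is a familiar way to prove consistency, cf. [14]. Coefficients that alternate like a checkerboard occur in [15]. Elliptic $r$-matrices for Lie superalgebras go back to [16], although we use no result from there.

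Section 2 sets up the Lax pair. Section 3 treats Q3(δ) and Section 4 treats Q4. Section 5 contains concluding remarks, and one computation is given in the Appendix.

## 2 Lax pair of a lattice super-KdV equation and Abel's formula

Fields take values in a finitely generated complex Grassmann algebra $\Lambda$. The letters $\xi,\theta,\gamma,\omega$ denote odd quantities. An even quantity is invertible when its *body*, or numerical part, is nonzero. Data are *generic* if the denominators that occur are invertible. Setting all odd quantities to zero is the *bosonic reduction*. The prefix "super" refers only to the presence of odd fields.

Shifts in $n$ and $m$ are written $\widetilde{\ \ }$ and $\widehat{\ \ }$. The vertices $(n,m)$, $(n+1,m)$, $(n,m+1)$, $(n+1,m+1)$ of a face are labelled $0,1,2,3$, and $\varepsilon=(-1)^{n+m}$. As in [6], put
$$s^2=\alpha^2-p^2,\quad \mu^2=\alpha^2-q^2,\quad t^2=\beta^2-p^2,\quad \nu^2=\beta^2-q^2,$$
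$$r=p^2-q^2,\qquad \Delta=\alpha^2-\beta^2 .$$
All six quantities are assumed nonzero, and likewise for any further lattice direction.

In Sections 2 and 3 the indices $1,2,3$ of a matrix have parities even, odd, even. Define
$$E(a,\theta)=\begin{pmatrix}1&0&0\\ \theta&1&0\\ a&\theta&1\end{pmatrix},\qquad
W_\alpha^{\varepsilon}(k)=\begin{pmatrix}0&0&\frac{k-\varepsilon}{\mu k-s}\\ 0&1&0\\ -\frac{\mu k+s}{k+\varepsilon}&0&0\end{pmatrix},$$
and define $W^\varepsilon_\beta$ in the same way from $(t,\nu)$. The matrices $E$ form a group $\mathcal N$, with
$$E(a,\theta)E(a',\theta')=E(a+a'+\theta\theta',\theta+\theta').$$

Attach an element $N_{vw}\in\mathcal N$ to each ordered pair of adjacent vertices. If $w$ is the forward neighbour of $v$, impose
$$\Psi_w=U_{vw}(k)\Psi_v,\qquad U_{vw}=N_{wv}\,W^{\varepsilon(v)}(k)\,N_{vw}^{-1},\tag{2.1}$$
where $W$ is $W_\alpha$ or $W_\beta$ according to the direction. A gauge transformation multiplies all $N_{vw}$ with the same $v$ on the left by one element of $\mathcal N$. It preserves the corner elements $C_i=E(g_i,\gamma_i)$ of a face,
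$$C_0=N_{01}^{-1}N_{02},\quad C_1=N_{10}^{-1}N_{13},\quad C_2=N_{23}^{-1}N_{20},\quad C_3=N_{32}^{-1}N_{31}.$$
With $\varepsilon$ taken at the vertex $0$, let
$$\rho=\frac{\nu-\varepsilon t}{\mu+\varepsilon s}=\frac{\mu-\varepsilon s}{\nu+\varepsilon t},\qquad c_1=\mu-\nu\rho,\qquad c_2=\mu\rho-\nu .$$

**Proposition 2.1.** *The equation $U_{23}U_{02}=U_{13}U_{01}$ holds for all $k$ if and only if*
$$g_3=-g_0,\quad g_2=-g_1=\frac{\Delta}{g_0},\qquad \gamma_3=\rho\gamma_0,\quad g_0\gamma_1=c_1\gamma_0,\quad g_0\gamma_2=c_2\gamma_0 .\tag{2.2}$$

*Proof.* The substitution $(k,s,t)\to(-k,-s,-t)$ exchanges $W^+$ and $W^-$, so we may take $\varepsilon=1$. The equation reads
$$C_3^{-1}W_\alpha^-C_2W_\beta^+=W_\beta^-C_1^{-1}W_\alpha^+C_0 .$$
With $\mu_\pm=\mu k\pm s$ and $\nu_\pm=\nu k\pm t$,
$$W_\alpha^-E(g,\gamma)W_\beta^+=\begin{pmatrix}-\frac{\nu_+}{\mu_-}&\frac{(k+1)\gamma}{\mu_-}&\frac{(k^2-1)g}{\mu_-\nu_-}\\ 0&1&\frac{(k-1)\gamma}{\nu_-}\\ 0&0&-\frac{\mu_+}{\nu_-}\end{pmatrix}.$$
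The entries $13$ and $31$ of the equation give $g_2=-g_1$ and $g_3=-g_0$. The other entries then become
$$\begin{aligned}
&22: && (k+1)\gamma_3\gamma_2=(k-1)\gamma_1\gamma_0,\\
&11,\ 33: && (k^2-1)(g_0g_2-\Delta)=(k+1)\mu_-\gamma_1\gamma_0=(k-1)\mu_-\gamma_3\gamma_2,\\
&32,\ 21: && (k+1)g_0\gamma_2=\mu_-\gamma_3-\nu_+\gamma_0,\qquad (k-1)g_0\gamma_1=\mu_-\gamma_0-\nu_+\gamma_3,\\
&12,\ 23: && (k-1)g_2\gamma_0=\nu_-\gamma_2+\mu_-\gamma_1,\qquad (k+1)g_2\gamma_3=\mu_-\gamma_2+\nu_-\gamma_1 .
\end{aligned}$$
The first two lines say that $\gamma_1\gamma_0=\gamma_3\gamma_2=0$ and $g_0g_2=\Delta$. The third line is equivalent to
$$g_0\gamma_2=\mu\gamma_3-\nu\gamma_0=-s\gamma_3-t\gamma_0,\qquad g_0\gamma_1=\mu\gamma_0-\nu\gamma_3=s\gamma_0+t\gamma_3,$$
which is the odd part of (2.2). These relations imply the fourth line, because $\mu^2-\nu^2=s^2-t^2=\Delta$. They also make every $\gamma_i$ a multiple of $\gamma_0$, so the products in the first line vanish. ∎

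The four corners at a vertex come from elements $N_{vw}$ exactly when $\widehat{\widetilde C}_0\widehat C_1^{-1}=\widetilde C_2C_3^{-1}$. Under a shift, $\rho$ goes to $1/\rho$. Hence, for $g=g_0$ and $\gamma=\gamma_0$, this condition is
$$\widehat{\widetilde g}+\frac{\Delta-\rho^{-1}c_2\,\widehat{\widetilde\gamma}\,\widehat\gamma}{\widehat g}=g+\frac{\Delta-c_1\widetilde\gamma\gamma}{\widetilde g},\qquad
\rho\,\widehat{\widetilde\gamma}+\rho^2\gamma=c_1\frac{\widetilde\gamma}{\widetilde g}+c_2\frac{\widehat\gamma}{\widehat g}.\tag{2.3}$$
We call (2.3) the *lattice super-KdV equation*. For $\gamma=0$ it is the lattice KdV equation.

Put $k^2=(\lambda-p^2)/(\lambda-q^2)$. The ratio $W_{31}/W_{13}$ for $W_\alpha^\varepsilon$ is then $\lambda-\alpha^2$. In the bosonic reduction, a scalar rescaling therefore turns (2.1) into the Lax pair of [6],
$$\widetilde{\widetilde\varphi}+h\widetilde\varphi+\alpha^2\varphi=\lambda\varphi,\qquad \widehat\varphi=\widetilde\varphi-g\varphi .\tag{2.4}$$
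The values $\lambda=p^2$ and $\lambda=q^2$ are the branch points $k=0$ and $k=\infty$.

Let $\Gamma$ be the group of even supermatrices whose central entry has body $1$ and which preserve the form
$$\langle\Psi,\Psi'\rangle=\Psi_1\Psi_3'-\Psi_3\Psi_1'-\Psi_2\Psi_2' .$$
This is the identity component of $OSp(1|2)$. For $d\in\mathbb C$ and $b$ invertible, put
$$w_d(b)=\begin{pmatrix}0&0&b\\0&d&0\\-d^2/b&0&0\end{pmatrix},\qquad w=w_1 .$$
Direct substitution shows that $\mathcal N\subset\Gamma$ and $w(b)\in\Gamma$. Moreover
$$W^\varepsilon_\alpha(0)=w\bigl(1/(\varepsilon s)\bigr),\qquad W^\varepsilon_\alpha(\infty)=w(1/\mu),\qquad w(b)^{-1}=w(-b).$$
So at the two branch points $\langle\Psi,\Psi'\rangle$ is constant on solutions of (2.1). This replaces the discrete Abel formula of [6].

For $d\neq0$ let $\mathcal O_d=d\,\Gamma$. Let $\mathcal O_0$ consist of the products of a column and a row, each with entries of parities even, odd, even. Each $\mathcal O_d$ is stable under left and right multiplication by $\Gamma$.

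**Lemma 2.2.** *If $G\in\mathcal O_d$ and $G_{13}$ is invertible, then a unique element of $\mathcal N$ conjugates $G$ to a matrix of the form*
$$G(Y,b,\xi)=w_d(b)E(Y/b,\xi).$$
*Its parameters, which we call the invariants of $G$, are*
$$Y=G_{11}-G_{22}+G_{33}+d=\operatorname{str}G+d,\qquad b=G_{13},\qquad \xi=\frac{G_{12}+G_{23}}{G_{13}} .\tag{2.5}$$

*Proof.* Left and right multiplication by $\mathcal N$ clears the entries $23,33$ and $12,11$. What remains is $w_d(b)$: for $d\ne0$ by preservation of the form, and for $d=0$ because $G$ is a column times a row. Thus
$$G=E(D/b,\theta)\,w_d(b)\,E(A/b,\theta')=\begin{pmatrix}A&b\theta'&b\\ A\theta+d\theta'&d+j&b\theta\\ \frac{AD-d^2+dj}{b}&D\theta'+d\theta&D\end{pmatrix},\quad j=b\theta\theta' .\tag{2.6}$$
Conjugation gives the normal form with $Y=A+D-j$ and $\xi=\theta+\theta'$. The third column fixes the conjugating element. ∎

## 3 Lattice eigenfunction super-KdV equation

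Each vertex now carries a state $(Y,b,\xi)$, and $d$ is a constant. For an ordered pair $(v,w)$ of adjacent vertices, primes refer to $w$.

In formulas for such a pair, $(s,\mu)$ denotes *signed parameters*. In the first direction they are $(\varepsilon(v)s,\pm\mu)$, with the upper sign when $w$ is the forward neighbour. In the second direction they are $(\varepsilon(v)t,\pm\nu)$. Reversing the pair changes both signs. Define
$$A_0=\frac{\mu(\mu Y-sY')}{r},\qquad D_0=\frac{s(\mu Y'-sY)}{r},\qquad B=\frac{s\mu(Y+Y')}{\mu+s}-(\mu+s)d,$$
$$\theta_{vw}=\frac{(\mu D_0-sd)\xi-s\mu b'\xi'}{B},\qquad a_{vw}=\frac{D_0}{b}+\frac{s\,\theta_{vw}\xi}{\mu+s}.\tag{3.1}$$

The *super-Q3(δ) system*, with $\delta=d^2$, consists of the edge equation
$$s\mu\,bb'\Bigl[1+\Bigl(\frac1{\mu+s}+\frac{2d}{B}\Bigr)\xi\xi'\Bigr]=d^2-A_0D_0\tag{3.2}$$
and the two quad-equations
$$\begin{aligned}
(a_{01}-a_{02}-\theta_{01}\theta_{02})(a_{10}-a_{13}-\theta_{10}\theta_{13})&=-\Delta,\\
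(a_{01}-a_{02}-\theta_{01}\theta_{02})(\theta_{10}-\theta_{13})&=c_1(\theta_{01}-\theta_{02}).
\end{aligned}\tag{3.3}$$
Equation (3.2) is unchanged when the pair is reversed, and it determines $b'$ from $b$. The free initial data are therefore one even and one odd value per site, and a single value of $b$. A solution is *regular* if all $b$ and all $B$ are invertible.

### 3.1 Derivations

**Lemma 3.1.** *Let $G=G(Y,b,\xi)$ and $N\in\mathcal N$, and put*
$$G^*=w(1/s)\,N^{-1}GN\,w(1/\mu)^{-1}.$$
*Let $(Y',b',\xi')$ be a state for which $b'$ and $B$ are invertible. Then $G^*$ has invariants $(Y',b',\xi')$ if and only if (3.2) holds and $N=E(a_{vw},\theta_{vw})^{-1}$. In that case*
$$G(Y',b',\xi')=N'G^*N'^{-1},\qquad N'=E(a_{wv},\theta_{wv})^{-1}.$$

*Proof.* Write $N^{-1}=E(D/b,\theta)$. Then $N^{-1}GN$ is the matrix (2.6) with $\theta'=\xi-\theta$, $j=b\theta\xi$ and $A=Y-D+j$. By (2.5), $G^*$ has invariants $(Y',b',\xi')$ exactly when
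$$\begin{aligned}
Y'&=\tfrac s\mu A+\tfrac\mu sD-j,\\
s\mu\,bb'&=d^2-AD-dj,\\
s\mu\,b'\xi'&=(\mu D-sd)\xi-\bigl(\mu D+sA-(\mu+s)d\bigr)\theta .
\end{aligned}\tag{3.4}$$
The first equation is equivalent to
$$A=A_0+\frac{\mu j}{\mu+s},\qquad D=D_0+\frac{sj}{\mu+s}.$$
Since $j\xi=j\theta=0$ and $\mu D_0+sA_0-(\mu+s)d=B$, the third is then equivalent to $\theta=\theta_{vw}$. Together they give $D/b=a_{vw}$ and $j=s\mu bb'\xi\xi'/B$. The second equation becomes
$$s\mu bb'+j\Bigl(\frac B{\mu+s}+2d\Bigr)=d^2-A_0D_0,$$
which is (3.2).

Finally, Lemma 2.2 supplies a unique $N'$. Because $w(c)^{-1}=w(-c)$, the part already proved applies to the reversed pair and identifies $N'$. ∎

To a regular set of states satisfying (3.2) we attach
$$N_{vw}=E(a_{vw},\theta_{vw})^{-1}$$
and the Lax matrices (2.1). By Lemma 3.1 the normal forms obey
$$G_w=U_{vw}(0)\,G_v\,U_{vw}(\infty)^{-1}.\tag{3.5}$$
Equations (3.3) are precisely $g_0g_1=-\Delta$ and $g_0\gamma_1=c_1\gamma_0$.

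**Proposition 3.2.** *Given the edge equations, (3.3) is equivalent to the zero-curvature equation. Generic states at $0,1,2$ that satisfy (3.2) extend uniquely and rationally to a solution on the face.*

*Proof.* Zero curvature implies (3.3) by Proposition 2.1.

Conversely, (3.3) prescribes $C_1$ in terms of $C_0$, and so prescribes $N_{13}$. By Lemma 3.1 this is equivalent to prescribing the state at $3$ by (3.4), with (3.2) holding on the edge $13$.

Choose $N_{23}^*$ and $N_{32}^*$ so that $C_2$ and $C_3$ take the values (2.2). The resulting Lax matrix is $U_{23}^*=U_{13}U_{01}U_{02}^{-1}$, so it satisfies (3.5) on the edge $23$. Lemma 3.1 now gives (3.2) on that edge, together with $N_{23}^*=N_{23}$ and $N^*_{32}=N_{32}$. ∎

**Theorem 3.3.** *Let $(g,\gamma)$ solve (2.3). Let $\Phi_p$ and $\Phi_q$ be $\Gamma$-valued solutions of (2.1) at $k=0$ and $k=\infty$, and let $M\in\mathcal O_d$ be constant. Then the invariants (2.5) of*
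$$G=\Phi_pM\Phi_q^{-1}\tag{3.6}$$
*solve the super-Q3(δ) system wherever $b$ and $B$ are invertible.*

*Conversely, every regular solution on $\mathbb Z^2$ has this form, and it determines $(g,\gamma)$ uniquely.*

*Proof.* The matrix (3.6) lies in $\mathcal O_d$ and obeys (3.5). Bring it to normal form at each vertex by a gauge transformation. Lemma 3.1 gives (3.2) and shows that the $N_{vw}$ are given by (3.1). Proposition 2.1 then gives (3.3). The same argument shows that $(g,\gamma)$ is determined by the states.

For the converse, Proposition 3.2 shows that the Lax pair built from (3.1) is compatible, so $(g_0,\gamma_0)$ solves (2.3). Let $\Phi_p$ and $\Phi_q$ equal the identity at the origin, and let $M$ be the normal form at the origin. Then (3.5) gives (3.6) everywhere. ∎

On a multi-dimensional lattice, $\varepsilon$ is the parity sign of the sum of all coordinates.

**Theorem 3.4.** *The super-Q3(δ) system is 3D-consistent.*

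*Proof.* Let $(s_j,\mu_j)$ be the unsigned parameters of direction $j$, and put $k_j=-s_j/\mu_j$. For an edge $v\to w$ in direction $j$, the kernel of $U_{vw}(k_j)$ is the line $\ell_j(v)$ spanned by $N_{vw}(1,0,0)^T$. This line determines $N_{vw}$. Together with the state at $v$, it determines the state at $w$ by (3.4).

The Lax matrices of the other directions are regular and invertible at $k_j$. Zero curvature at $k=k_j$ therefore says that they transport $\ell_j$:
$$\ell_j(w)=U_{vw}(k_j)\,\ell_j(v)\quad\text{for every edge }v\to w\text{ not in direction }j .\tag{3.7}$$

Take generic data at a vertex of a cube and its three neighbours, and complete the three adjacent faces. Each of the two remaining faces that contain direction $3$ gives a value at the opposite vertex. By (3.7), these values correspond to the lines
$$U_{13}U_{01}(k_3)\,\ell_3(0)\qquad\text{and}\qquad U_{23}U_{02}(k_3)\,\ell_3(0),$$
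where $0,1,2,3$ label the bottom face. The lines agree by zero curvature on that face. Permuting the directions shows that all three values agree. ∎

**Remark 3.5.** The proof also linearizes the Bäcklund transformation. Any generic even solution $\Psi$ of (2.1) at $k=k_3$ defines a line $\ell_3$, and (3.4) then gives a new solution with $\varepsilon$ reversed. On a bosonic background, $\Psi_2$ is an arbitrary odd constant. Several such steps, combined by Theorem 3.4, give exact solutions with any number of odd parameters.

### 3.2 Connections to Q3(δ) and H3(δ)

**Connection to Q3(δ).** Set $\xi=0$ and $Y=(-1)^{(n+m)(n+m-1)/2}X$, and return to unsigned parameters. Eliminating $b_0b_1$ by (3.2), the first equation in (3.3) becomes
$$(s\mu X_1-t\nu X_2-\Delta X_0)(s\mu X_0-t\nu X_3-\Delta X_1)+\Delta\Bigl[\frac{d^2r^2}{s\mu}-(\mu X_0-sX_1)(\mu X_1-sX_0)\Bigr]=0 .$$
Since $(s^2-\Delta)(\mu^2-\Delta)=t^2\nu^2$, division by $-t\nu$ gives
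$$s\mu(X_0X_2+X_1X_3)-t\nu(X_0X_1+X_2X_3)=\Delta\Bigl(X_1X_2+X_0X_3+\frac{r^2\delta}{s\mu t\nu}\Bigr).\tag{3.8}$$
This is Q3(δ) in the form used in [6].

Now take $\gamma=0$, and take $M$ with no odd entries, with central entry $d$ and with $2\times2$ even block $(m_{ij})$ of determinant $d^2$. Then (3.6) reduces to
$$(s\mu)^n(t\nu)^mX=\sum_{i=1}^2(m_{i1}y_{i2}-m_{i2}y_{i1}),\qquad y_{ij}=\varphi_i\widetilde\phi_j-\widetilde\varphi_i\phi_j .$$
Here $\varphi_i$ and $\phi_j$ are normalized bases of solutions of (2.4) at $\lambda=p^2$ and $\lambda=q^2$. This is the four-term formula of [6].

**Connection to H3(δ).** Keep $s,t$ fixed and let $r\to\infty$, with $\mu,\nu\sim\sqrt r$. Put $d^2=\delta/\sqrt r$, and replace $b$ by $b/\sqrt r$ and $\xi$ by $-d\sqrt r\,\xi$. Then $c_1\to\varepsilon(s+t)$. With signed $s$, and the upper sign for forward pairs, (3.1) tends to
$$a_{vw}=\pm\frac{sY'}{b},\qquad \theta_{vw}=s(\pm Y'\xi-b'\xi').$$
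For a forward pair, (3.2) tends to
$$s\,bb'(1-\delta\xi\xi')=\delta-sYY' .$$
These formulas can still be solved rationally for $(Y',b',\xi')$. Hence the map of Proposition 3.2 converges, and the consistency identities survive the limit. The bosonic reduction is H3(δ):
$$s(X_0X_2+X_1X_3)-t(X_0X_1+X_2X_3)=\frac{\Delta\delta}{st}.$$

**Remark 3.6.** The odd field of super-Q3(δ) acts on the even one. Take $\xi_0=0$, so that $\theta_{01}$ and $\theta_{10}$ are multiples of $\xi_1$. The body $\bar g$ of $g_0$ is a nonconstant affine function of the body of $Y_2$. In $Y_3$, the coefficient of $\xi_1\theta_{02}$ has a double pole in $\bar g$, coming from the term $\Delta/g_0$ in $a_{13}$. All other contributions have at most simple poles. Thus $Y_3$ depends on $\xi_1\xi_2$ when the even initial data are fixed.

A site carries only one odd variable, so a change of variables at single sites cannot remove this dependence.

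## 4 The elliptic case

We now construct the extension of Q4, with notation chosen afresh. Jacobi's elliptic functions have complementary modulus $\kappa$, with $\kappa^2\ne0,1$, and quarter-periods $K$ and $iK'$. We use
$$\operatorname{cs}(z+K)=-\kappa\operatorname{sc}z,\qquad \operatorname{ns}(z+K)=\operatorname{dc}z,\qquad \operatorname{ds}(z+K)=\kappa\operatorname{nc}z .\tag{4.1}$$
The lattice parameters are assumed distinct and nonzero modulo $K\mathbb Z+2iK'\mathbb Z$. Put
$$P(x)=x^2+\kappa,\qquad B_\alpha(x,y)=xy\operatorname{dc}\alpha+\kappa\operatorname{nc}\alpha,$$
$$h_\alpha(x,y)=B_\alpha^2-P(x)P(y)=\kappa^2\operatorname{sc}^2\!\alpha\,(1+x^2y^2)-\kappa(x^2+y^2)+2\kappa\operatorname{dc}\alpha\operatorname{nc}\alpha\,xy .$$

A state is a triple $(x,u,\xi)$ with $u$ invertible. For an edge with parameter $\alpha$ from $(x,u,\xi)$ to $(\tilde x,\tilde u,\tilde\xi)$, write $B=B_\alpha(x,\tilde x)$, $h=h_\alpha(x,\tilde x)$ and $\dot B=\partial_\alpha B$. Define
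$$\omega=\frac{P(\tilde x)\xi-\tilde u\tilde\xi}{B},\qquad \theta=\frac{u\xi+P(x)\tilde\xi}{B},\qquad e=1+\frac{\dot B}{B}\,\xi\tilde\xi .\tag{4.2}$$
The edge equation is
$$u\tilde u=e^2h .\tag{4.3}$$

The forward edges at $(n,m)$ carry the parameters $\alpha+(n+m)K$ and $\beta+(n+m)K$. It suffices to describe a face with $n+m=0$. Its edges $01,02,13,23$ carry $\alpha,\ \beta,\ \beta+K,\ \alpha+K$. On $\omega,\theta,e$, the subscripts $1$ and $2$ refer to the edges $01$ and $02$. Let $\eta=\alpha-\beta$ and $\tau=\kappa\operatorname{sc}\alpha\operatorname{sc}\beta\operatorname{sc}\eta$, and put
$$\begin{aligned}
Q_1={}&\kappa\,(x_2\operatorname{sc}\alpha-x_1\operatorname{sc}\beta-x_0\operatorname{sc}\eta+\tau x_0x_1x_2)\\
&+u_0(x_2\,\omega_1\xi_0\operatorname{dc}\alpha+x_1\,\xi_0\omega_2\operatorname{dc}\beta+x_0\,\omega_2\omega_1\operatorname{dc}\eta),\\[2pt]
Q_2={}&\kappa\,(x_0x_1\operatorname{sc}\alpha-x_0x_2\operatorname{sc}\beta-x_1x_2\operatorname{sc}\eta+\tau)\\
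&+\kappa u_0(\omega_1\xi_0\operatorname{nc}\alpha+\xi_0\omega_2\operatorname{nc}\beta+\omega_2\omega_1\operatorname{nc}\eta),\\[2pt]
Q_3={}&\xi_1B_\beta(x_0,x_2)-\theta_1B_\eta(x_1,x_2)+u_0\omega_2(e_1-\kappa\tau\xi_0\xi_1).
\end{aligned}$$
The *super-Q4 system* consists of (4.3) on every edge and the quad-equations
$$x_3=\frac{Q_1}{Q_2},\qquad \omega_{13}=\frac{Q_3}{Q_2}.\tag{4.4}$$
It is unchanged when $\alpha$ and $\beta$ are both shifted by $2K$, so its coefficients form a checkerboard.

On any edge, the source state and the pair $(\tilde x,\omega)$ determine the target state. Indeed (4.2) and (4.3) give
$$\tilde\xi=\frac{u\,\bigl(P(\tilde x)\xi-B\omega\bigr)}{h},\qquad \tilde u=\frac{e^2h}{u}.\tag{4.5}$$
So (4.4) is an explicit rational map.

### 4.1 Derivations

Matrix indices now have parities even, even, odd. Let
$$\Pi=\operatorname{diag}(1,1,-1),\qquad S=\operatorname{diag}(1,-1,1).$$
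The supertranspose $A^\dagger$ is the transpose with the signs of its entries $31$ and $32$ changed. On columns, $\dagger$ is the ordinary transpose. For even supermatrices and even columns,
$$(AB)^\dagger=B^\dagger A^\dagger,\qquad A^{\dagger\dagger}=\Pi A\Pi,\qquad (XY^\dagger)^\dagger=\Pi YX^\dagger .$$

For an edge, define
$$X=(x,1,\xi)^T,\quad \tilde X=(\tilde x,1,\tilde\xi)^T,\quad W=(\tilde x,1,\omega)^T,\quad V=(x,1,\theta)^T,$$
and let $H=\operatorname{diag}(1/u,1/u,1)$, with $\tilde H$ defined in the same way. With
$$z'=z-\alpha,\qquad F=-\operatorname{sc}\alpha\operatorname{cs}z\operatorname{cs}z',\qquad j=u\omega\xi,$$
the Lax matrix is $U(z)=L(z)H$, where
$$L=\begin{pmatrix}
x\tilde xF+\kappa\operatorname{sc}\alpha+j\operatorname{dc}\alpha&\tilde x\operatorname{cs}z-x\operatorname{cs}z'&\tilde x\xi\operatorname{ns}z-x\omega\operatorname{ns}z'\\
x\operatorname{cs}z-\tilde x\operatorname{cs}z'&F+\kappa x\tilde x\operatorname{sc}\alpha+\kappa j\operatorname{nc}\alpha&\xi\operatorname{ds}z-\omega\operatorname{ds}z'\\
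x\tilde\xi\operatorname{ns}z-\tilde x\theta\operatorname{ns}z'&\tilde\xi\operatorname{ds}z-\theta\operatorname{ds}z'&e+\tilde\xi\xi F
\end{pmatrix}.\tag{4.6}$$
It satisfies
$$U(z+2K)=\Pi U(z)\Pi,\qquad U(z+2iK')=SU(z)S .\tag{4.7}$$
A holomorphic matrix obeying (4.7) is bounded, hence constant, and hence diagonal. Poles are counted modulo $2K$ and $2iK'$.

**Lemma 4.1.** *Suppose that (4.3) holds.*

1. *The poles of $U$ are simple and lie at $0$ and $\alpha$. The residues are $\tilde XX^\dagger H$ and $-VW^\dagger H$.*
2. *$U(K)X=0$, $\ U(\alpha+K)W=0$ and $\tilde X^\dagger\tilde HU(-K)=0$.*
3. *$U(z+K)^\dagger\tilde H\,U(z)=H$.*

The proof is in the Appendix. By part 3, $U(z)^{-1}=L(z+K)^\dagger\tilde H$. The inverse thus has only two simple poles, with
$$\operatorname*{Res}_{z=-K}U^{-1}=\Pi X\tilde X^\dagger\tilde H,\qquad \operatorname*{Res}_{z=\alpha+K}U^{-1}=-WV^\dagger\Pi\tilde H .\tag{4.8}$$
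If $U(\alpha+K)\Psi=0$, then letting $z\to\alpha+K$ in $\Psi=U(z)^{-1}U(z)\Psi$ shows that $\Psi$ is a multiple of $W$. So $W$ spans the kernel of $U(\alpha+K)$.

For a forward edge at $(n,m)$ in the first direction, let $U_{vw}(z)$ be the matrix $U$ with parameter $\alpha+(n+m)K$, evaluated at $z+(n+m)K$. Its kernel at $z=\alpha+K$ is spanned by $W_{vw}$, whatever the value of $n+m$. The other directions are treated in the same way.

**Theorem 4.2.** *Generic states at $0,1,2$ that satisfy (4.3) extend uniquely to a solution of the super-Q4 system on the face. Given the edge equations, (4.4) is equivalent to*
$$U_{13}(z)U_{01}(z)=U_{23}(z)U_{02}(z).\tag{4.9}$$
*The system is 3D-consistent.*

*Proof.* Evaluating (4.6) at $z=\beta+K$ by (4.1) gives
$$(Q_1,Q_2,Q_3)^T=u_0\,U_{01}(\beta+K)\,W_{02}.$$
Thus (4.4) says that
$$W_{13}\propto U_{01}(\beta+K)W_{02}.\tag{4.10}$$
This follows from (4.9) at $z=\beta+K$.

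Conversely, define the state $3$ by (4.10) and (4.5). Define a second state $3'$, adjacent to $2$, by the mirror relation
$$W_{23'}\propto U_{02}(\alpha+K)W_{01}.$$
Both $Q_1$ and $Q_2$ change sign when the two directions are exchanged, so $x_{3'}=x_3$. Put
$$T=U_{13}U_{01},\qquad T'=U_{23'}U_{02},\qquad R=T'T^{-1}.$$
We show that $R=1$ and that the two states coincide.

*Poles of $T$.* At $z=0$, the residue of $U_{01}$ has columns proportional to $X_1$, and $U_{13}(0)X_1=0$. At $z=-K$, the residue of $U_{13}$ is $X_3X_1^\dagger H_1$, and $X_1^\dagger H_1U_{01}(-K)=0$. So $T$ has poles only at $\alpha$ and $\beta$. Since
$$T(z+K)^\dagger H_3T(z)=H_0,$$
the matrix $T^{-1}$ has poles only at $\alpha+K$ and $\beta+K$. The same holds for $T'$.

*The matrix $R$ is constant.* By (4.8) and (4.10), the residue of $T^{-1}$ at $\beta+K$ has columns proportional to $W_{02}$. They are annihilated by $T'(\beta+K)$.

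At $\alpha+K$ the residue has columns proportional to $W_{01}$, and
$$T'(\alpha+K)W_{01}\propto U_{23'}(\alpha+K)W_{23'}=0 .$$
Hence $R$ is regular at $\alpha+K$ and $\beta+K$. By symmetry, so is $R^{-1}$. The relation
$$R(z+K)^\dagger H_{3'}R(z)=H_3\tag{4.11}$$
then shows that $R$ is regular at $\alpha$ and $\beta$ as well. By (4.7), $R=\operatorname{diag}(r_1,r_2,r_3)$ is constant.

*The constant is $1$.* Take the residue of $U_{13}=TU_{01}^{-1}$ at $-K$. By (4.8) it gives $X_3=T(-K)\Pi X_0$. Likewise $X_{3'}=T'(-K)\Pi X_0$, so $X_{3'}=RX_3$.

The second components give $r_2=1$. The first give $r_1=1$, since $x_{3'}=x_3$ is generically invertible. Now (4.11) gives $u_{3'}=u_3$ and $r_3^2=1$. The body of every $U$ is block diagonal with $33$-entry equal to $1$, so $r_3=1$.

Thus $3'=3$, the edge equation holds on $23$, and (4.9) follows. Uniqueness is given by (4.4) and (4.5).

*Consistency.* By (4.5), the line spanned by $W_{vw}$ and the state at $v$ determine the state at $w$. By (4.9), the lines belonging to a direction with parameter $\alpha_j$ are transported by the other Lax matrices at $z=\alpha_j+K$. These are the two facts used in the proof of Theorem 3.4, and that proof applies with $\alpha_j+K$ in place of $k_j$. ∎

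### 4.2 Connection to Q4

Set all odd variables to zero and put $x_3=-1/y$. Then (4.4) becomes $yQ_1+Q_2=0$, that is,
$$\operatorname{sc}\alpha\,(x_0x_1+x_2y)-\operatorname{sc}\beta\,(x_0x_2+x_1y)-\operatorname{sc}\eta\,(x_1x_2+x_0y)+\tau(1+x_0x_1x_2y)=0 .\tag{4.12}$$
Rescale all four fields by $i\sqrt\kappa$, replace $(\alpha,\beta)$ by $(i\alpha,i\beta)$, and use $\operatorname{sc}(i\alpha)=i\operatorname{sn}(\alpha,\kappa)$. This gives the Jacobi form [17] of Q4 with modulus $\kappa$:
$$\begin{aligned}
&\operatorname{sn}\alpha\,(x_0x_1+x_2y)-\operatorname{sn}\beta\,(x_0x_2+x_1y)-\operatorname{sn}\eta\,(x_1x_2+x_0y)\\
&\qquad+\operatorname{sn}\alpha\operatorname{sn}\beta\operatorname{sn}\eta\,(1+\kappa^2x_0x_1x_2y)=0 .
\end{aligned}$$

The checkerboard disappears in this reduction. Shifting $\alpha$ and $\beta$ by $K$ in (4.12) is equivalent to inverting $x_1$ and $x_2$ by $x\mapsto-1/x$. Inverting all four fields preserves (4.12). Hence the field equal to $x$ for $n+m\equiv0,1$ and to $-1/x$ for $n+m\equiv2,3\pmod 4$ solves the autonomous equation (4.12) on the whole lattice.

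**Remark 4.3.** For $\xi_0=0$, the product $\omega_2\omega_1$ is a nonzero multiple of $\xi_2\xi_1$. Its coefficient in $Q_1-x_3Q_2$ is
$$u_0(x_0\operatorname{dc}\eta-\kappa x_3\operatorname{nc}\eta),$$
which is generically nonzero. As in Remark 3.6, the coupling cannot be removed by a change of variables at single sites.

**Remark 4.4.** Super-Q4 is its own eigenfunction equation. Let $\Psi$ be a generic even solution of its Lax pair at $z=\alpha_3+K$. By Theorem 4.2, the values $\tilde x=\Psi_1/\Psi_2$ and $\omega=\Psi_3/\Psi_2$, inserted into (4.5) for the third direction, give a new solution with the checkerboard shifted.

## 5 Concluding remarks

We have shown that the eigenfunction origin of Q3(δ) persists in the presence of an odd field, and that it accounts for all regular solutions. The constant $\delta=d^2$ is now the factor by which the coupling supermatrix rescales the orthosymplectic form. For Q4, the same transport of kernels works with an elliptic Lax supermatrix. Its two even-odd entries in a column are built from $\operatorname{ns}$ and $\operatorname{ds}$, and its even off-diagonal entries from $\operatorname{cs}$.

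Some questions remain. Both systems have checkerboard coefficients, and we do not know whether fully autonomous versions with one odd field exist. We have not treated the limit to Q1(δ), nor worked out a degeneration of super-Q4 to super-Q3(δ). We also make no claim that Q4 arises from lattice KdV eigenfunctions. Continuum limits, which may give a fermionic Krichever–Novikov equation, are left open.

## Appendix. Proof of Lemma 4.1

Any product of three of $\xi,\tilde\xi,\omega,\theta$ vanishes, and $u\tilde u=h$ modulo $\xi\tilde\xi$. Hence (4.2) gives
$$\frac{\omega\xi}{\tilde u}=\frac{\theta\tilde\xi}{u}=\frac{\xi\tilde\xi}{B},\qquad \theta\omega=\tilde\xi\xi,\tag{A.1}$$
$$u\xi+P(x)\tilde\xi-B\theta=0,\qquad B\tilde\xi-P(\tilde x)\theta+u\omega=0 .\tag{A.2}$$

**Part 1.** The function $F$ has residue $1$ at $0$ and $-1$ at $\alpha$. The residues of $U$ are then read off from (4.6), using $\theta\omega=\tilde\xi\xi$ for the entry $33$.

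**Part 2.** The function $F$ vanishes at $K$ and at $\alpha+K$. By (4.1), the three components of $L(K)(x,1,u\xi)^T$ are
$$x(j-u\omega\xi)\operatorname{dc}\alpha,\qquad \kappa(j-u\omega\xi)\operatorname{nc}\alpha,\qquad P(x)\tilde\xi-B\theta+u\xi .$$
Those of $L(\alpha+K)(\tilde x,1,u\omega)^T$ are
$$\tilde x(j+u\xi\omega)\operatorname{dc}\alpha,\qquad \kappa(j+u\xi\omega)\operatorname{nc}\alpha,\qquad B\tilde\xi-P(\tilde x)\theta+u\omega .$$
All six vanish, by the definition of $j$ and by (A.2).

Next, $L^\dagger$ is the matrix (4.6) for the edge from $(\tilde x,\tilde u,\tilde\xi)$ to $(x,u,-\xi)$. This exchange sends $(\omega,\theta)$ to $(\theta,-\omega)$, and it preserves $e$, $j$ and (4.3). Therefore
$$L(K)^\dagger\tilde H\tilde X=0,\qquad L(\alpha+K)^\dagger\tilde HV=0 .\tag{A.3}$$
Taking supertransposes and using (4.7),
$$\tilde X^\dagger\tilde HL(-K)=0,\qquad V^\dagger\tilde HL(\alpha-K)=0 .\tag{A.4}$$

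**Part 3.** Let $Z(z)=L(z+K)^\dagger\tilde HL(z)$. Its possible poles are simple and lie at $0,\alpha,-K,\alpha-K$. By (A.3) and (A.4) all the residues vanish, so $Z=\operatorname{diag}(Z_1,Z_2,Z_3)$ is constant. We must show that $Z=\operatorname{diag}(u,u,1)$.

Multiply $Z$ on the left by $(HX)^\dagger$ and let $z\to0$. Since $L(K)HX=0$,
$$(HX)^\dagger Z=c\,X^\dagger,\qquad c=\bigl(L'(K)HX\bigr)^\dagger\tilde H\tilde X,$$
where $L'=\partial_zL$. Thus $Z_1=Z_2=uc$, first for invertible $x$ and then in general by continuity. The even block of $L'(K)$ is
$$\begin{pmatrix}\kappa^2x\tilde x\operatorname{sc}^2\alpha&\kappa(x\operatorname{dc}\alpha\operatorname{nc}\alpha-\tilde x)\\ \kappa(\tilde x\operatorname{dc}\alpha\operatorname{nc}\alpha-x)&\kappa^2\operatorname{sc}^2\alpha\end{pmatrix}.$$
Its contraction with $(\tilde x,1)$ on the left and $(x,1)^T$ on the right is $h$. The odd entries satisfy
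$$\tilde xL'_{13}(K)+L'_{23}(K)=\dot B\omega,\qquad xL'_{31}(K)+L'_{32}(K)=\dot B\theta,$$
and the entry $33$ does not contribute. By (A.1) and (4.3),
$$c=\frac h{u\tilde u}+\dot B\Bigl(\frac{\omega\xi}{\tilde u}+\frac{\theta\tilde\xi}{u}\Bigr)=e^{-2}+\frac{2\dot B}{B}\xi\tilde\xi=1 .$$

For the last entry, (4.6) and (A.1) give $Z_3=e^2-J\,\xi\tilde\xi/B$, where
$$J=B\bigl(F(z)+F(z+K)\bigr)+x\tilde x(\operatorname{dc}z\operatorname{ns}z'-\operatorname{dc}z'\operatorname{ns}z)+\kappa(\operatorname{nc}z\operatorname{ds}z'-\operatorname{nc}z'\operatorname{ds}z).$$
As $z\to0$ we have $F(z)=z^{-1}+\operatorname{ds}\alpha\operatorname{nc}\alpha+O(z)$ and $F(z+K)\to0$. The coefficients of $x\tilde x$ and of $\kappa$ in $J$ tend respectively to
$$\operatorname{dc}\alpha\operatorname{ds}\alpha\operatorname{nc}\alpha-\operatorname{ns}\alpha+\partial_\alpha\!\operatorname{dc}\alpha=2\,\partial_\alpha\!\operatorname{dc}\alpha,$$
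$$\operatorname{ds}\alpha\operatorname{nc}^2\alpha-\operatorname{ds}\alpha+\partial_\alpha\!\operatorname{nc}\alpha=2\,\partial_\alpha\!\operatorname{nc}\alpha .$$
So $J=2\dot B$ and $Z_3=1$. Therefore $U(z+K)^\dagger\tilde HU(z)=HZH=H$. ∎
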